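# Conformal maps onto cardioid-type domains: a short proof of Xu's extension theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Xu determined the optimal regularity of finite-distortion extensions of a conformal map from the disk onto a domain with an inward power cusp. We give a short proof of the whole theorem, including the endpoint cases. The extensions come from an interpolation in the polar angle and one explicit self-map of a square. All the obstructions come from one length estimate and Hölder's inequality.

## 1. Introduction

A homeomorphism $f:\mathbb C\to\mathbb C$ has *finite distortion* if $f\in W^{1,1}_{\rm loc}$, $0\le J_f\in L^1_{\rm loc}$, and $Df=0$ almost everywhere on $\{J_f=0\}$. Put $K_f=|Df|^2/J_f$ where $J_f>0$, and $K_f=1$ elsewhere. Then $|Df|^2=K_fJ_f$ a.e. The inverse of such a map also has finite distortion [4, Theorem 1.2], so $K_{f^{-1}}$ is defined.

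For $s>1$ let
$$\gamma(t)=\sqrt{-t+it^s},\qquad 0\le t\le 1,$$
with the principal square root. There is a circle tangent to $\gamma$ at $\gamma(1)$ and to $\bar\gamma$ at $\overline{\gamma(1)}$. Let $M_s$ be the domain bounded by $\gamma$, $\bar\gamma$ and the arc of this circle to the right of these two points. Xu's *cardioid-type domain* is $\Delta_s=\{z^2:z\in M_s\}$.

We treat two cases together:

* $M=M_s$, $\Delta=\Delta_s$, and $g$ is any conformal map of the unit disk $\mathbb D$ onto $\Delta$;
* $M=\{|z-1|<1\}$, $s=3/2$, $g(z)=(z+1)^2$, and $\Delta=g(\mathbb D)$ is the standard cardioid.

Let $\mathcal F$ be the set of homeomorphisms of $\mathbb C$ of finite distortion that extend $g$.

**Theorem.** *Let $1\le p\le\infty$ and $0<q<\infty$.*

**(a)** *$\mathcal F$ contains a locally Lipschitz map.*

**(b)** *Some $f\in\mathcal F$ has $f^{-1}\in W^{1,p}_{\rm loc}$ if and only if $p<\dfrac{2(s+1)}{2s-1}$.*

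**(c)** *Some $f\in\mathcal F$ has $K_{f^{-1}}\in L^q_{\rm loc}$ if and only if $q<\dfrac{s+1}{s-1}$.*

**(d)** *Some $f\in\mathcal F\cap W^{1,p}_{\rm loc}$ has $K_f\in L^q_{\rm loc}$ if and only if*
$$q<\max\Big\{\frac1{s-1},\,q_p\Big\},\qquad\text{where}\quad q_p=\frac{3}{2s-1+(4-2s)/p}.$$
*In particular ($p=1$), some $f\in\mathcal F$ has $K_f\in L^q_{\rm loc}$ if and only if $q<\max\{1/(s-1),1\}$.*

Taking suprema gives all five formulas of Xu's main theorem [8, Theorem 1.2]. It also gives the cardioid version [8, Theorem 1.1], with one correction. In the arXiv version, the third formula of that theorem gives the value $1$ for the supremum in (d) when $p>1$. The correct value is $2$, in agreement with Xu's general formula at $s=3/2$.

### Previous work

Xu's is the only proof of the whole theorem that I know of. It obtains the upper bounds from four separate arguments: a slicing estimate, two capacity estimates with different test functions, and a higher integrability theorem for inverses [4, Theorem 4.1]. Its extensions are composed of four auxiliary maps at each scale. For exponents $q<1$, one of these is rebuilt on a square and four trapezoids. The pieces are completed to a global map by the bi-Lipschitz extension theorems of Tukia and of Jerison–Kenig. The standard cardioid needs a further comparison argument.

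Other papers treat parts of the problem. Guo, Koskela and Takkinen [1, Theorem 4.4] found the obstruction $1/(s-1)$. Iwaniec, Onninen and Zhu [6] obtain the threshold in (c), for a model cusp and maps quasiconformal in the domain, by a reflection argument. Hirviniemi, Hitruhin, Prause and Saksman [3] prove related obstructions for $q\ge1$ using moduli of path families. Guo and Xu [2] extend parts of the theorem to quasiconformal $g$, using Xu's construction.

### What is new

1. The trapezoid construction is replaced by the single formula
$$h(x,y)=(m^2x,\,my),\qquad m=\max\{\varepsilon,|x|^N,|y|^N\}.$$
One determinant computation (Lemma 2) gives existence in (d) for all $s$ and $p$ at once.
2. One length estimate (Lemma 3) gives all four upper bounds. No capacities, moduli, reflections or higher integrability theorems are needed.
3. The extensions are written down on the whole plane, so no extension theorem is needed. The same argument covers the cardioid.

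The reduction to $z^2$ and the use of polar cells are from [8]. So are the idea of concentrating the distortion in a thin frame of each cell, and the idea of slicing across the cusp, which also appears in [6].

### Tools and notation

Besides the basic properties of Sobolev functions, we use two classical facts, both also used in [8].

* **Area inequality** [5, Theorem A.35]. If $F\in W^{1,1}_{\rm loc}$ is a homeomorphism, then $\int_A|J_F|\le|F(A)|$ for every Borel set $A$.
* **Kellogg's theorem** [7, Theorems 2.6 and 3.5]. Let $\varphi$ map $\mathbb D$ conformally onto a Jordan domain whose unit tangent is Hölder continuous in arc length. Then $\varphi$ extends to a homeomorphism of the closures, and $\varphi'$ extends continuously and without zeros to $\overline{\mathbb D}$.

Constants in $\lesssim$ and $\approx$ may depend on $s,p,q$, but never on the scale.

## 2. Reduction to the map $z^2$

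**Lemma 1.** **(i)** *There is a function $\omega:(0,\infty)\to(0,\pi/2)$, of class $C^1$ on $(0,1]$ and constant on $[1,\infty)$, such that*
$$\omega(\rho)\approx\rho^{2s-2},\qquad|\rho\,\omega'(\rho)|\lesssim1\qquad(0<\rho\le1),$$
*and such that $\Sigma=\{\rho e^{i\theta}:\rho>0,\ 2|\theta|<\pi-\omega(\rho)\}$ contains $M$ and coincides with $M$ in $\overline{\mathbb D}$.*

**(ii)** *The conformal map $\varphi=\sqrt g:\mathbb D\to M$ extends to a locally bi-Lipschitz homeomorphism $\Phi$ of $\mathbb C$ that is $C^1$, with positive Jacobian, off $\partial\mathbb D$.*

*Proof.* For the cardioid, take $\omega(\rho)=2\arcsin(\min\{\rho,1\}/2)$ and $\Phi(z)=z+1$. Now let $M=M_s$. With $\tau=t^{s-1}$ we have
$$|\gamma|=\sqrt t\,(1+\tau^2)^{1/4},\qquad \arg\gamma=\frac{\pi-\arctan\tau}2,\qquad \arg\gamma'=\frac{\pi+\arctan\tau}{2}-\arctan(s\tau).$$

(i) Follow the upper half of $\partial M$ from $0$. Let $\ell$ be arc length and $\nu=(\nu_1,\nu_2)$ the outer unit normal, so that $z\cdot\nu=-|z|^2\,d(\arg z)/d\ell$. Along $\gamma$, the modulus increases and $z\cdot\nu>0$ for $z\neq0$.

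Since $0<\arg\gamma'(1)<\pi/2$, the circular arc continues $\gamma$ in the same direction, and its centre $a$ is positive. If $R$ is its radius, then on this arc
$$z\cdot\nu=R+a\nu_1,\qquad |z|^2=a^2+R^2+2aR\nu_1,$$
and both quantities increase. So along the whole upper half of $\partial M$, the modulus increases, $z\cdot\nu>0$ for $z\ne0$, and the argument decreases.

The claims about $\Sigma$ therefore hold if we define $\omega(\rho)=\arctan\tau$ for $\rho=|\gamma(t)|\le1$. Since $t\approx\rho^2$, we have $\omega\approx\rho^{2s-2}$. Also $d\log\rho/d\log t\ge1/2$ and $0\le d\omega/d\log t\le(s-1)/2$, so $0\le\rho\omega'\le s-1$.

(ii) The angle $\arg\gamma'$ is Hölder continuous in $t$. It is then Hölder continuous in $\ell$, because $|\gamma'|\gtrsim1$. The tangents match at the three junctions of $\partial M$, so Kellogg's theorem applies to $\varphi$.

For small $b>0$ we have $b\in M$ and
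$$(z-b)\cdot\nu=z\cdot\nu-b\nu_1>0\quad\text{on }\partial M.$$
This holds near $0$ because $\nu_1(0)=-1$, and elsewhere by compactness. Hence every ray from $b$ meets $\partial M$ exactly once, transversally. Put
$$\Phi(\rho\zeta)=b+\rho\,(\varphi(\zeta)-b)\qquad(|\zeta|=1,\ \rho\ge1).$$
This extends $\varphi$ to a homeomorphism of $\mathbb C$. On each side of $\partial\mathbb D$ it is $C^1$ with positive Jacobian up to the boundary, so it is locally bi-Lipschitz. ∎

Let $\mathcal E$ be the set of homeomorphisms of $\mathbb C$ of finite distortion that equal $z^2$ on $M$. The correspondence $f=F\circ\Phi$ is a bijection between $\mathcal E$ and $\mathcal F$. By the chain rule, it changes the norms of derivatives, the Jacobians and the distortions of the map and its inverse only by locally bounded factors. It therefore preserves every property in the theorem, and **it suffices to prove the theorem for $\mathcal E$.**

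## 3. The basic extension

Define $E(z)=z^2$ on $\Sigma\cup\{0\}$. On the rest of the plane put
$$E\big(-\rho\,e^{iy(\pi+\omega(\rho))/2}\big)=-\rho^2e^{iy\omega(\rho)}\qquad(\rho>0,\ |y|\le1).$$
The two formulas agree for $y=\pm1$. The map $E$ sends each circle $|z|=\rho$ homeomorphically onto $|w|=\rho^2$. It is increasing and piecewise affine in the angle, with coefficients locally Lipschitz in $\rho$. So $E$ is a homeomorphism of $\mathbb C$, locally bi-Lipschitz off $0$, with $J_E>0$ a.e.

The origin is handled by the following observation.

> $(*)$ Let $F$ be a homeomorphism of $\mathbb C$ that is locally Lipschitz off $0$, with $J_F>0$ a.e. If $|DF|\in L^p$ near $0$, where $1\le p\le\infty$, then $F\in W^{1,p}_{\rm loc}$ and $F$ has finite distortion.

Indeed, $F$ is locally absolutely continuous on every line missing $0$, and $J_F\in L^1_{\rm loc}$ by the area inequality.

**Cells.** For $j\ge1$ put
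$$r=r_j=e^{-2j},\qquad\varepsilon=r^{2s-2},\qquad L=\begin{pmatrix}1&0\\0&\varepsilon\end{pmatrix}.$$
On the square $S=[-1,1]^2$ define the charts
$$P_j(x,y)=-\rho\,e^{iy(\pi+\omega(\rho))/2},\qquad Q_j(x,y)=-\rho^2e^{iy\omega(\rho)},\qquad\text{where }\rho=re^x.$$
Their images are
$$U_j=\{z\notin M:e^{-1}r\le|z|\le er\},\qquad V_j=\{w\notin\Delta:e^{-2}r^2\le|w|\le e^2r^2\}.$$
These cells tile the complements of $M$ and $\Delta$ in a punctured neighbourhood of $0$, and $E=Q_j\circ P_j^{-1}$ on $U_j$.

The differentials of $\log(-P_j)$ and $\log(-Q_j)$ are
$$\begin{pmatrix}1&0\\ y\rho\omega'/2&(\pi+\omega)/2\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}2&0\\ y\rho\omega'&\omega/\varepsilon\end{pmatrix}L.$$
By Lemma 1, it follows that
$$DP_j=rB_1,\qquad DQ_j=r^2B_2L,\tag{1}$$
where the matrices $B_i$ have positive determinant and $|B_i|,|B_i^{-1}|\lesssim1$. In particular,
$$|U_j|\approx r^2,\qquad|V_j|\approx r^{2s+2}.\tag{2}$$

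**Proof of (a), and of existence in (b) and (c).** By (1), $DE=rB_2LB_1^{-1}$ on $U_j$. Thus $DE$ is bounded near $0$, and $(*)$ gives (a).

On $V_j$ we have $|DE^{-1}|\approx1/(r\varepsilon)$ and $K_{E^{-1}}\approx1/\varepsilon$. Hence
$$\int_{V_j}|DE^{-1}|^p\approx r^{2s+2-(2s-1)p},\qquad\int_{V_j}K_{E^{-1}}^q\approx r^{2s+2-(2s-2)q}.$$
These are summable over $j$ in the ranges stated in (b) and (c). On $\Delta$, the map $E^{-1}(w)=\sqrt w$ is conformal and its derivative is in $L^p$ for $p<4$. Since $2(s+1)/(2s-1)<4$, applying $(*)$ to $E^{-1}$ finishes the proof. ∎

## 4. Existence in (d)

On each cell, $E$ behaves like the flattening $L$. We precompose $L$ with a self-map of the square that makes it conformal outside a frame of width controlled by a parameter $N$.

**Lemma 2.** *Let $0<\varepsilon<1$, $N\ge1$ and $L=\operatorname{diag}(1,\varepsilon)$. Put*
$$h(x,y)=(m^2x,\,my),\qquad m=\max\{\varepsilon,|x|^N,|y|^N\}.$$
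*Then $h$ is a Lipschitz homeomorphism of $S$ fixing $\partial S$ pointwise. The map $H=L\circ h$ has $J_H>0$ a.e., and for $1\le p<\infty$ and $q>0$,*
$$|DH|\lesssim N,\qquad\int_S|DH|^p\lesssim N^{p-1},\qquad\int_SK_H^q\lesssim1+N^{q-1}\varepsilon^{-q}.$$
*The constants are independent of $\varepsilon$ and $N$.*

*Proof.* Let $t=\max\{|x|,|y|\}$, so that $m=\max\{\varepsilon,t^N\}$. The map $h$ sends the boundary of $[-t,t]^2$ linearly onto the boundary of the centred rectangle with half-sides $m^2t$ and $mt$. Both half-sides increase continuously and strictly from $0$ to $1$ as $t$ does. This proves the first claim.

Where $t^N<\varepsilon$, we have $H(x,y)=\varepsilon^2(x,y)$, so $|DH|\le1$ and $K_H=1$.

At almost every other point, $m=t^N$, and therefore
$$t|\nabla m|=Nm,\qquad xm_x\ge0,\qquad xm_x+ym_y=Nm.$$
Since $\varepsilon\le m$, every entry of
$$DH=\begin{pmatrix}m^2+2mxm_x&2mxm_y\\ \varepsilon ym_x&\varepsilon(m+ym_y)\end{pmatrix}$$
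has absolute value at most $3Nm^2$. Moreover,
$$J_H=\varepsilon m^2(m+2xm_x+ym_y)\ge\varepsilon Nm^3.$$
Thus $|DH|\lesssim Nt^{2N}$ and $K_H\lesssim Nt^N/\varepsilon$ at these points. The integral bounds follow because, for $\lambda>0$,
$$\int_St^{\lambda N}\,dx\,dy=\frac8{\lambda N+2}\le\frac{8}{\lambda N}.\qquad∎$$

Fix $\alpha\ge0$. Let $h_j$ be the map of Lemma 2 with $\varepsilon=r_j^{2s-2}$ and $N=r_j^{-\alpha}$. Define
$$F=Q_j\circ h_j\circ P_j^{-1}\ \text{ on }U_j\quad(j\ge1),\qquad F=E\ \text{ elsewhere}.$$
Like $E$, this maps $U_j$ homeomorphically onto $V_j$, and it agrees with $E$ on $\partial U_j$. The cells shrink to $0$. So $F$ is a homeomorphism of $\mathbb C$, locally Lipschitz off $0$ and equal to $z^2$ on $M$.

By (1), $DF=rB_2\,DH\,B_1^{-1}$ on $U_j$, with each factor evaluated at the corresponding point. Thus $J_F>0$, $|DF|\approx r|DH|$ and $K_F\approx K_H$ a.e. The area element on $U_j$ is $\approx r^2\,dx\,dy$, so Lemma 2 gives
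$$\|DF\|_{L^\infty(U_j)}\lesssim r^{1-\alpha},\qquad\int_{U_j}|DF|^p\lesssim r^{p+2-\alpha(p-1)},\qquad\int_{U_j}K_F^q\lesssim r^2+r^{2+\alpha-q(2s-2+\alpha)}.$$

Put $\alpha_p=(p+2)/(p-1)$, with $\alpha_1=\infty$ and $\alpha_\infty=1$. Summing over $j$ and using $(*)$, we get $F\in\mathcal E\cap W^{1,p}_{\rm loc}$ and $K_F\in L^q_{\rm loc}$ whenever
$$0\le\alpha<\alpha_p\qquad\text{and}\qquad q<\frac{2+\alpha}{2s-2+\alpha}.$$
The last fraction equals $1/(s-1)$ at $\alpha=0$ and tends to $q_p$ as $\alpha\to\alpha_p$. This proves existence in (d). ∎

## 5. Necessity

Let $F\in\mathcal E$ be arbitrary and put $G=F^{-1}$. For $j\ge1$ write $r=r_j$ and
$$A=U_j\cap G(V_j),\qquad A'=F(A)=F(U_j)\cap V_j.$$
By (2) and the area inequality,
$$\int_{A'}J_G\le|A|\lesssim r^2,\qquad\int_AJ_F\le|A'|\lesssim r^{2s+2}.\tag{3}$$

**Lemma 3.** *We have $\displaystyle\int_A|DF|\gtrsim r^3$ and $\displaystyle\int_{A'}|DG|\gtrsim r^3$.*

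*Proof.* We use two families of curves, indexed by $|c|<1/2$ and parametrized by $|y|\le1$. Each is a family of parallel segments in a $C^1$ chart. A continuous Sobolev map is therefore absolutely continuous, and obeys the chain rule, on almost every curve of the family.

The curve $\sigma_c(y)=P_j(c+y/2,\,y)$ lies in $U_j$ and has both ends on $\partial M$, where $F(z)=z^2$. So $F\circ\sigma_c$ avoids $\Delta$ and runs from modulus $r^2e^{2c-1}$ to modulus $r^2e^{2c+1}$. While its modulus is between these two values, it lies in $V_j$. It therefore has length $\gtrsim r^2$ in $V_j$. Since $|\sigma_c'|\approx r$, this gives
$$\int_{-1}^1(\chi_A|DF|)(\sigma_c(y))\,dy\gtrsim r\qquad\text{for a.e. }c.$$
Integrate in $c$. The area element is $\approx r^2\,dc\,dy$, and the first bound follows.

The circular arc $y\mapsto Q_j(c,y)$ lies in $V_j$. Its image under $G$ avoids $M$ and joins $P_j(c,-1)$ to $P_j(c,1)$. These two points are at distance $\gtrsim r$ from each other, because $\omega<\pi/2$. They are also at distance $\gtrsim r$ from the boundary of the annulus $\{e^{-1}r\le|z|\le er\}$. Whether or not the image leaves this annulus, it has length $\gtrsim r$ in $U_j$.

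Hence, for a.e. $c$, the arc-length integral of $\chi_{A'}|DG|$ over the arc is $\gtrsim r$. The radii $r^2e^{2c}$ of the arcs fill an interval of length $\approx r^2$. Integration in polar coordinates gives the second bound. ∎

Now let $j\to\infty$. By (3), the integral of any fixed locally integrable function over $A$ or $A'$ tends to $0$. An estimate $r^a=o(r^b)$ forces $a>b$, so all the inequalities below are strict.

**Necessity in (b).** Suppose $G\in W^{1,p}_{\rm loc}$. We may assume $p<\infty$. By Lemma 3, Hölder's inequality and (3),
$$r^3\lesssim\|DG\|_{L^p(A')}\,|A'|^{1-1/p}=o\big(r^{(2s+2)(1-1/p)}\big).$$
Hence $3>(2s+2)(1-1/p)$, that is, $p<2(s+1)/(2s-1)$.

**Necessity in (c).** Suppose $K_G\in L^q_{\rm loc}$. We may assume $q\ge1$. Since $|DG|^2=J_GK_G$, the Cauchy–Schwarz and Hölder inequalities give
$$r^6\lesssim\int_{A'}J_G\int_{A'}K_G\lesssim r^2\,\|K_G\|_{L^q(A')}\,|A'|^{1-1/q}=o\big(r^{2+(2s+2)(1-1/q)}\big).$$
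Hence $4>(2s+2)(1-1/q)$, that is, $q<(s+1)/(s-1)$.

**Necessity in (d).** Suppose $F\in W^{1,p}_{\rm loc}$ and $K_F\in L^q_{\rm loc}$. If $q\ge1$, the same argument applied to $F$ gives
$$r^6\lesssim\int_AJ_F\int_AK_F\lesssim r^{2s+2}\,\|K_F\|_{L^q(A)}\,|A|^{1-1/q}=o\big(r^{2s+4-2/q}\big).$$
Hence $q<1/(s-1)$.

If $q<1$, we show that $q<q_p$. Since $q_1=1$, we may assume $p>1$. Put
$$\theta=\frac{1-1/p}{1+1/q-2/p}.$$
Then $0<\theta<1/2$ and $(1-2\theta)/p+\theta/q+\theta=1$. Apply Hölder's inequality to $|DF|=|DF|^{1-2\theta}K_F^\theta J_F^\theta$:
$$r^3\lesssim\|DF\|_{L^p(A)}^{1-2\theta}\Big(\int_AK_F^q\Big)^{\theta/q}\Big(\int_AJ_F\Big)^\theta=o\big(r^{(2s+2)\theta}\big).$$
Hence $3>(2s+2)\theta$. This rearranges to $3/q>2s-1+(4-2s)/p$, that is, $q<q_p$. The theorem is proved. ∎
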